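# Consensus without a limit: robust non-convergence for the nonlocal-interaction equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal-interaction equation is a gradient flow, and for analytic data all its finite particle systems converge. We show that convergence fails for the equation itself, robustly and for generic initial data. This happens already for the quadratic potential on analytic plane curves arbitrarily $C^1$-close to a circle. Robust non-convergence also occurs on every closed manifold of Euler characteristic zero, suitably embedded. The point where the mass concentrates can be made to follow a prescribed flow, covering a distance of order $\log^* t$ by time $t$. In the opposite direction, for the quadratic potential on a generic manifold, every solution either converges or has variance tending to zero. We also give a non-convergent smooth solution of the aggregation equation on $\mathbb R^2$ with a polynomial potential.

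## 1. Introduction

Let $M\subset\mathbb R^d$ be a closed connected smooth submanifold of dimension $n\ge1$, and let $P_x$ be the orthogonal projection onto $T_xM$. For a smooth even potential $W$, the nonlocal-interaction equation for $\mu_t\in\mathcal P(M)$ is

$$\partial_t\mu+\operatorname{div}(\mu v)=0,\qquad v(x)=-P_x(\nabla W*\mu)(x).\tag{1}$$

It is the Wasserstein gradient flow of $E(\mu)=\frac12\iint W(x-y)\,d\mu\,d\mu$ [WS, CSW, PS]. Except in Section 7 we normalize $W(0)=0$.

For the *quadratic potential* $W=|x|^2/2$ we have $v=P_x(m-x)$, where $m$ is the mean of $\mu$, and $2E$ is the variance. On the unit circle this is the Kuramoto model.

Patacchini and Slepčev [PS] observed numerically that the shape of $M$ has a decisive effect on the dynamics, and asked how the geometry determines the energy landscape. We address the most basic long-time question: does $\mu_t$ converge as $t\to\infty$?

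### Previous results

- For analytic $M$ and $W$, every finite particle system converges, by Łojasiewicz's theorem [L].
- With linear diffusion added, Choi, Jeong and Seo [CJS] proved convergence of all bounded solutions for analytic potentials on the torus.
- For the quadratic potential on a round sphere, every atomless datum with nonzero mean converges to a Dirac mass [BCM, FL]. Rates on the circle are in [MP].
- Chen, Lin, Polyanskiy and Rigollet [CLPR] extended this, for $L^2$ densities, to the attention kernel $e^{\beta\langle x,y\rangle}$ with small $\beta$. They show that no Łojasiewicz inequality holds, and note that in general even convergence to a single stationary point is unclear.
- Carrillo, Slepčev and Wu [CSW] gave a sufficient condition on a nonconvex domain for aggregation to a point.
- The closest negative result is due to Park and Pego [PP], for the different equation $\partial_tu=-f(u)+\int f(u)$. They constructed special non-convergent solutions for cubic $f$, although finitely valued solutions converge.

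To our knowledge, no non-convergent solution of (1) with analytic $M$ and $W$ was known, and no convergence theorem for generic manifolds.

### New results

Convergence always means weak convergence, and $\mathcal P(M)$ carries the Wasserstein metric. Call a measure *diffuse* if it has full support and is absolutely continuous. When $n=1$ we require only full support and no atoms. Every positive density is diffuse.

**Theorem A (generic non-convergence).** *Let $0<\delta\le1/5$. There are real-analytic plane curves $M$, arbitrarily $C^1$-close to the unit circle, with the following properties for the quadratic potential.*

(a) *No solution with diffuse initial datum and $|m(\mu_0)|\ge\delta$ converges. Its $\omega$-limit set has diameter at least some $c>0$ independent of the datum. The same holds for all smooth curves and even potentials sufficiently $C^2$-close to $M$ and $W$.*

(b) *For every $N$, all $N$-particle solutions converge, and almost all converge to a Dirac mass.*

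(c) *For a residual set of $\mu_0\in\mathcal P(M)$, the variance tends to zero but $\mu_t$ does not converge.*

Call $W$ *radially attractive* if $W(x)=w(|x|^2/2)$ with $w$ smooth and $w'>0$ on $[0,\infty)$. This includes the quadratic potential and attractive Gaussians.

**Theorem B (all dimensions).** *Every closed connected manifold of Euler characteristic zero has a nonempty $C^2$-open set of embeddings in some $\mathbb R^d$ with the following property. For every radially attractive $W$ there is $e>0$ such that no solution with diffuse initial datum and $E(\mu_0)\le e$ converges.*

Generically, a wandering consensus is the only way for convergence to fail.

**Theorem C (generic dichotomy).** *Let $W$ be quadratic. For a residual set of smooth embeddings of any closed connected manifold in $\mathbb R^d$:*

(a) *For every $\mu_0\in\mathcal P(M)$, either $\mu_t$ converges or its variance tends to zero.*

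(b) *Suppose also that for each $z\in M$ the function $|\cdot-z|^2$ has exactly two critical points on $M$, both nondegenerate. Then every solution with bounded initial density converges.*

The extra hypothesis in (b) holds $C^2$-near a round sphere, so $C^1$ cannot be replaced by $C^2$ in Theorem A. By (a), on generic curves near those of Theorem A, *every* diffuse datum with $|m|\ge\delta$ has variance tending to zero and no limit.

The next theorem describes the wandering. Let $\log^*t$ be the number of logarithms needed to bring $t$ below $1$.

**Theorem D (prescribed motion).** *Let $X$ be a smooth vector field on $S^n$. Let $D\subset S^n$ be a compact smooth domain, possibly all of $S^n$, such that $X\ne0$ on $D$ and $X$ points strictly inward on $\partial D$. For every $\eta>0$ there is a nonempty $C^2$-open set of embeddings of $S^n$ in some $\mathbb R^d$, with induced metric within a factor $2$ of the round one, having the following property for the quadratic potential.*

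*Let $z_0\in\operatorname{int}D$. Let $\mu_0$ be sufficiently close to $\delta_{z_0}$, with a continuous positive density that is at most $1$ on the hemisphere opposite $z_0$. Then the variance tends to zero, the point $z(t)\in M$ nearest to the mean stays in $D$, and*

$$\dot z=\dot s(t)\Big(\frac{X(z)}{|X(z)|}+e_1(t)\Big)+e_2(t),\qquad |e_1|\le\eta,\qquad\int_0^\infty|e_2|\,dt\le\eta .$$

*Here $s$ is nondecreasing, and $c\log^*t\le s(t)\le C\log^*t$ for large $t$.*

For $D=S^1$, the mass thus winds around a closed curve forever, making on the order of $\log^*t$ turns by time $t$. Finally, the constraint can be removed.

**Theorem E (flat space).**

(a) *There is an even polynomial $W$ on $\mathbb R^2$ for which $\partial_t\mu=\operatorname{div}(\mu\nabla W*\mu)$ has non-convergent solutions with smooth densities supported in a fixed compact set.*

(b) *For $M$ and $W$ as in Theorem A and every small $\varepsilon>0$, the same holds for the penalized equation of [PS], whose velocity is $-\nabla W*\mu-\varepsilon^{-1}\nabla d_M^2$, where $d_M$ is the distance to $M$.*

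These results do not decide convergence for the attention kernel on the round sphere itself.

### The mechanism

Suppose almost all the mass is at $z$. A second local minimum of the distance from $z$ traps some mass, because the solution has full support, and this mass pulls on the cluster. As the cluster moves, the trap disappears. By then another trap has opened and caught a much smaller mass. If there is always a trap, and all traps pull the same way, the cluster cannot stop. A finite system escapes this only by running out of particles.

The use of full support to exclude possible limits is in the spirit of Chizat and Bach [CB]. Motion sustained by ever smaller masses also underlies the examples of [PP].

## 2. An obstruction to convergence

A *system* on $M$ is a smooth metric $g$ together with a smooth symmetric kernel $K$ with $K(x,x)=0$. Systems carry the $C^1\times C^2$ topology. An embedding and a potential induce a system, with $K(x,y)=W(x-y)-W(0)$, which depends continuously on them in $C^2$. Write $K_z=K(z,\cdot)$. Symmetry gives $\nabla K_z(z)=0$.

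Put
$$V_\mu=\int K_y\,d\mu(y),\qquad E(\mu)=\tfrac12\int V_\mu\,d\mu,\qquad I(\mu)=\int|\nabla V_\mu|^2d\mu,$$
and $V_t=V_{\mu_t}$. The solution is transported by the diffeomorphisms generated by $\dot x=-\nabla V_t(x)$. It depends continuously on $\mu_0$, stays diffuse if $\mu_0$ is diffuse, and satisfies $\dot E=-I$.

Along a characteristic $x_t$, the function $|\nabla V_t(x_t)|^2$ is Lipschitz in $t$. By Fubini it is integrable in $t$ for $\mu_0$-almost every $x_0$. Hence

$$\nabla V_t(x_t)\to0\quad\text{for $\mu_0$-a.e. }x_0.\tag{2}$$

In particular, every $\omega$-limit point $\mu$ is *steady*, meaning that it is supported on critical points of $V_\mu$.

**Lemma 1.** *Let $\mu_0$ be diffuse, and suppose $\Delta V_t\le-c<0$ on an open set $O$ for all large $t$. Then the characteristics that eventually remain in $O$ have total mass zero.*

*Proof.* Along characteristics that remain in $O$ after time $T$, the Jacobian of the flow grows exponentially. Since $M$ has finite volume, their positions at time $T$ form a set of volume zero. If $n=1$, each component arc of $O$ retains at most one characteristic, so this set is countable. Take the union over large integers $T$. ∎

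Call a system *attractive* if $K>0$ off the diagonal and $K_z$ has positive definite Hessian at $z$ for every $z$. We use the following terms.

- A *foot* of $z$ is a critical point $y\neq z$ of $K_z$. We call $(z,y)$ a *foot pair*.
- The *force* exerted by $y$ on $z$ is $F(z,y)=-\nabla K_y(z)$.
- A *well* of $z$ is a compact set $B\not\ni z$ with $\min_BK_z<\min_{\partial B}K_z$.

For the quadratic potential, the feet are the feet of the normals from $z$ to $M$, and $F(z,y)=P_z(y-z)$.

**Definition.** An attractive system is a *ratchet* if the following hold for every $z$.

- **(R1)** The feet of $z$ split into disjoint compact sets $S_z$ and $U_z$. On $U_z$ we have $\Delta K_z<0$. For some $\xi\in T_zM$ we have $\langle F(z,y),\xi\rangle>0$ for all $y\in S_z$.
- **(R2)** The point $z$ has a well.

We record four elementary facts.

**(P1)** Attractiveness is an open condition. Foot pairs of an attractive system avoid a neighborhood of the diagonal, uniformly under small perturbations. They therefore form a compact set, and the foot pairs of nearby systems lie near that set. Consequently (R1) and (R2) persist for nearby points and systems, and being a ratchet is an open condition.

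**(P2)** Every well contains a *trap*: a compact smooth domain on whose boundary $-\nabla K_z$ points strictly inward. To get one, cut the well at a regular value between the two minima.

**(P3)** If an embedding gives a ratchet for the quadratic potential, it does so for every radially attractive potential. The feet and wells are the same, and forces and Hessians at feet are multiplied by $w'>0$.

**(P4)** If $n=1$, then (R1) holds as soon as $\langle F(z,y),\xi\rangle>0$ at all feet with $K_z''(y)\ge0$. Indeed, let $U_z$ be the compact set of feet with $\langle F,\xi\rangle\le0$. These are nondegenerate maxima, hence isolated feet, so the remaining feet also form a compact set.

Call $\mu_*$ *transient* if it has a neighborhood $\mathcal N$ in which no diffuse solution, of this or any sufficiently close system, remains for all large $t$. Transient measures form an open set.

**Proposition 2.** *The measure $\mu_*$ is transient in each of the following cases:*

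1. *it is not steady;*
2. *it has an atom at a nondegenerate local maximum of $V_{\mu_*}$;*
3. *it is a Dirac mass and the system is a ratchet.*

*Proof.* The map $(K,\mu)\mapsto V_\mu$ is continuous into $C^2(M)$. In case 1, $I$ is bounded below near $\mu_*$, while $\int I\,dt<\infty$.

In case 2, take a small ball $O$ around the atom. For nearby systems and measures we have $\mu(O)\ge c$, $\Delta V_\mu\le-c$ on $O$, and $|\nabla V_\mu|\ge c$ on $\partial O$. Suppose a diffuse solution stays near $\mu_*$. By (2), almost every characteristic eventually stays inside $O$ or stays outside it. Lemma 1 gives $\mu_t(O)\to0$, a contradiction.

In case 3, let $\mu_*=\delta_z$ and let $B$ be a trap of $z$. Choose open sets $O_0\ni z$, $O_S\supset S_z$ and $O_U\supset U_z$ with disjoint closures, and extend $\xi$ to a vector field, so that:

- $\overline O_0$ is a coordinate ball, disjoint from $B$, on which $K_z$ has positive definite coordinate Hessian;
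- $\Delta K_z<0$ on $\overline O_U$;
- $\langle F(x,y),\xi(x)\rangle>0$ on $\overline O_0\times\overline O_S$.

Outside the three sets, $\nabla K_z\neq0$. These strict inequalities and the trapping property of $B$ persist uniformly for nearby systems, with $K_z$ replaced by $V_\mu$ for $\mu$ in a small closed neighborhood $\mathcal N$ of $\delta_z$. We also require $\mu(O_0)>0$ on $\mathcal N$.

Suppose a diffuse solution lies in $\mathcal N$ for $t\ge T$, and let $\mu$ be an $\omega$-limit point. Since $\mu_t(B)\ge\mu_T(B)>0$, we have $\mu(B)>0$. By (2) and Lemma 1, almost every characteristic eventually stays in $O_0$ or in $O_S$. Thus $\mu$ is supported in $\overline O_0\cup\overline O_S$ and charges both sets.

Since $\mu$ is steady and $V_\mu$ is strictly convex on $\overline O_0$, the part of $\mu$ in $\overline O_0$ is a single atom $x$. As $F(x,x)=0$,
$$0=-\langle\nabla V_\mu(x),\xi\rangle=\int_{\overline O_S}\langle F(x,y),\xi\rangle\,d\mu(y)>0,$$
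a contradiction. ∎

**Corollary 3.** *Suppose every measure with $E\le e$ is transient, and let $e'<e$. Then there is $c>0$ such that, for this and all nearby systems, every diffuse solution starting in $\{E\le e'\}$ has an $\omega$-limit set of diameter at least $c$. For a ratchet, the hypothesis holds with some $e>0$.*

*Proof.* The energies of nearby systems are uniformly close to $E$, so these solutions remain in the compact set $\{E\le e\}$. Cover this set by the interiors of finitely many neighborhoods $\mathcal N$, and let $c$ be a Lebesgue number of the cover. An $\omega$-limit set of diameter less than $c$ would lie in one of these interiors, and the solution would eventually remain there.

For a ratchet, $\{E=0\}$ consists of the Dirac masses, which are transient. By openness and compactness, so is every measure of small energy. ∎

## 3. A saw blade: proof of Theorem A

### The curve

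We need a trigonometric polynomial $f$ of period $2\pi$ and mean zero such that, with $f_{\max}=\max f>0$ and $G(Y)=Y-2f(Y)$,

$$f'(Y)\ge\delta/4\ \Longrightarrow\ f(Y)\le-2f_{\max},\qquad\qquad G(0)-G(1)>2\pi.\tag{3}$$

Let $\bar f=\kappa\big(1-\tfrac14|1+e^{iY}+e^{2iY}+e^{3iY}|^2\big)$, with $\kappa>0$ so small that $|\bar f'|\le\delta/8$. It has mean zero, maximum $\kappa$, and minimum $\bar f(0)=-3\kappa$. Put
$$f=\bar f+4\big(c_k-\cos^{2k}(Y/2)\big),$$
where $c_k\to0$ is the mean of $\cos^{2k}(Y/2)$. Then $f_{\max}\le\kappa+4c_k$.

Away from $2\pi\mathbb Z$, $f'\to\bar f'$ uniformly as $k\to\infty$. So for large $k$, the inequality $f'\ge\delta/4$ forces $\bar f\le-\frac52\kappa$, and hence $f\le-2f_{\max}$. Also $\lim_k\,(G(0)-G(1))\ge7$. Thus (3) holds for large $k$.

Let $h$ be a periodic primitive of $f$. For $1/\varepsilon$ a large integer, let $M$ be the curve
$$\gamma(\theta)=r(\theta)e^{i\theta},\qquad r(\theta)=1+\varepsilon^2h(\theta/\varepsilon).$$
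It tends to the unit circle in $C^1$ as $\varepsilon\to0$. Below, $f$ and $f'$ are evaluated at $\theta/\varepsilon$, implied constants depend only on $f$, $h$ and $\delta$, and $\varepsilon$ is small.

Let $\mu$ have mean $Re^{i\varphi}$. Put $\psi=\theta-\varphi$ and $\lambda=r-R\cos\psi$. Up to a constant, $V=V_\mu$ equals $\frac12r^2-Rr\cos\psi$, so

$$V'=\varepsilon f\lambda+Rr\sin\psi,\qquad V''=f'\lambda+R\cos\psi+O(\varepsilon).\tag{4}$$

By the definition of $\varphi$, $\int r\sin\psi\,d\mu=0$. Hence every steady $\mu$ satisfies

$$\int f\lambda\,d\mu=0.\tag{5}$$

If $R\ge\delta/2$, each critical point of $V$ is either *near*, with $\psi=O(\varepsilon)$, or *far*, with $\psi=\pi+O(\varepsilon)$. At a far point, $V''\ge0$ gives $f'\ge R/(1+R)-O(\varepsilon)\ge\delta/4$. Therefore

$$f\le-2f_{\max}\quad\text{at far critical points with }V''\ge0.\tag{6}$$

### Step 1: the force has a sign

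Suppose $R=1+O(\varepsilon^2)$. On the near arc, $\lambda=O(\varepsilon^2)$ and $V''=1+O(\varepsilon)$. So there is exactly one near critical point $\theta_0$, the global minimum, and (4) gives $\psi_0=O(\varepsilon^3)$.

Let $\theta_1$ be a far critical point with $V''\ge0$. By (4), $\sin\psi_1=-2\varepsilon f_1+O(\varepsilon^3)$, where subscripts denote evaluation at $\theta_0$ and $\theta_1$. Using (6),

$$\begin{aligned}\langle\gamma'(\theta_0),\gamma(\theta_1)-\gamma(\theta_0)\rangle&=r_0'\big(r_1\cos(\theta_1-\theta_0)-r_0\big)+r_0r_1\sin(\theta_1-\theta_0)\\&=-2\varepsilon(f_0+f_1)+O(\varepsilon^3)>0.\end{aligned}\tag{7}$$

### Step 2: the curve is a ratchet

Take $\mu=\delta_z$ with $z=\gamma(\varphi)$. Step 1 applies with $\theta_0=\varphi$, and (7) and (P4) give (R1).

For (R2), put $Y=\theta/\varepsilon$ and $Y_*=(\varphi+\pi)/\varepsilon$. When $Y-Y_*$ is bounded, (4) reads
$$V'/\varepsilon=Y_*-G(Y)+O(\varepsilon^2).$$
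Let $2\sigma=G(0)-G(1)-2\pi>0$. Choose an integer $j$ with $G(1)+\sigma\le Y_*-2\pi j\le G(0)-\sigma$. Since $G(Y+2\pi)=G(Y)+2\pi$, we get $V'<0$ at $Y=2\pi j$ and $V'>0$ at $Y=2\pi j+1$. The arc between these points is a well.

### Step 3: stable steady states with large mean

We claim that a steady $\mu$ with $R\ge\delta/2$ and $V''\ge0$ on its support is a Dirac mass.

Let $q$ be the mass of the far points. Then $R=\int r\cos\psi\,d\mu=1-2q+O(\varepsilon^2)$, so $q\le1/2$. Moreover $\lambda=2q+O(\varepsilon^2)$ at near points and $\lambda=2(1-q)+O(\varepsilon^2)$ at far points. By (5) and (6),
$$0\le2f_{\max}\,q(1-q)-4f_{\max}\,q(1-q)+O(\varepsilon^2).$$
Thus $q=O(\varepsilon^2)$, and Step 1 applies. The near mass is a single atom at $\theta_0$. If $q>0$, then (7) shows that the total force on this atom is nonzero. Hence $q=0$.

### Proof of (a)

We have $2E=1-R^2+O(\varepsilon^2)$. Let $2e=1-\delta^2/2$, so that $R\ge\delta/2$ on $\{E\le e\}$.

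Consider a steady measure in this set. By Step 3, either it is a Dirac mass, or its support contains a point with $V''<0$. Such a point is an isolated critical point, hence an atom. By Step 2 and Proposition 2, every measure in $\{E\le e\}$ is therefore transient.

Identify nearby curves with $M$ through their parametrizations. The condition $|m|\ge\delta$, on $M$ or on a nearby curve, implies $2E\le1-\frac34\delta^2$. Corollary 3 gives (a).

### Proof of (b)

The particle system is an analytic gradient flow on $M^N$, so every trajectory converges [L]. By the center-stable manifold theorem, almost every trajectory converges to a critical point with nonnegative Hessian; see [S, Theorem III.7] and [GLPR]. It remains to show that such a critical point is a Dirac mass.

Let $\mu$ be its empirical measure. In angular coordinates the Hessian is
$$Q(\zeta)=\int V''\zeta^2d\mu-\Big|\int\gamma'\zeta\,d\mu\Big|^2 .$$
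So $Q\ge0$ implies $V''\ge0$ on the support. If $R\ge\delta/2$, Step 3 applies.

Suppose $R<\delta/2$, so that $|\lambda-1|\le\delta$. Let $A=\{f'<\delta/4\}$. By (3) and (5),
$$(1+\delta)\mu(A)\ge2(1-\delta)(1-\mu(A)).$$
This gives $\mu(A)\ge4/7$, and hence $a:=\int_A|\gamma'|^2d\mu\ge1/2$. By (4), $V''\le\delta$ on $A$.

Test $Q$ with $\zeta_i=1_A\gamma_i'$, $i=1,2$, which are localized versions of the test fields of [MTG]. The matrix $\int_A\gamma'\otimes\gamma'\,d\mu$ has trace $a$, so its squared Frobenius norm is at least $a^2/2$. Therefore
$$Q(\zeta_1)+Q(\zeta_2)\le\delta a-a^2/2<0,$$
a contradiction.

### Proof of (c)

The data with $\inf_tE(\mu_t)=0$ form a $G_\delta$ set, by continuous dependence. This set is dense, by (b). The atomless measures of full support also form a dense $G_\delta$ set. For a datum in both sets, (a) applies from some time on. ∎

## 4. Prescribing the force: proof of Theorem B

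**Proposition 4.** *Let $M\subset\mathbb R^k$ be a closed connected submanifold with metric $g_0$. Let $X$ be a smooth vector field without zeros on a compact set $D\subset M$, and let $\eta>0$. There is an embedding of $M$ in some $\mathbb R^d$, with metric as close to $g_0$ as we wish, whose foot pairs for the quadratic potential split into disjoint compact sets $S$ and $U$ such that:*

1. *$\Delta K_z(y)<0$ for $(z,y)\in U$;*
2. *if $(z,y)\in S$ and $z\in D$, then $F(z,y)\ne0$ and $\big|F/|F|-X/|X|\big|<\eta$;*
3. *every $z\in D$ has a well;*
4. *if $M$ is the round sphere, then $U$ is the graph of a smooth map $y(z)$ close to $-z$, and $y(z)$ is a nondegenerate local maximum of $K_z$.*

By (P1) and the implicit function theorem, properties 1–4 are open conditions on the system.

*Proof.* We first build a kernel with these properties, and then realize its features by a squared distance. Put $\rho(x,y)=|x-y|$. Choose $\rho_0>0$ with $|\nabla_y\rho|\ge1/2$ for $0<\rho\le\rho_0$.

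**Step 1: a kernel with no stable feet.** We construct an attractive kernel $K^0$ that equals $\rho^2/2$ for $\rho\le\rho_0/2$ and has $\Delta_yK^0<0$ at all foot pairs. On the round sphere take $K^0=\rho^2/2$.

In general, choose a smooth $\chi$ such that $\chi(s)=s^2/2$ for $s\le\rho_0/2$, $\chi'>0$ on $(0,\rho_0)$, $\chi'(s)=e^{-1/(\rho_0-s)}$ just below $\rho_0$, and $\chi'=0$ beyond $\rho_0$. We have $\chi''/\chi'\to-\infty$ as $s\uparrow\rho_0$. So there is $\rho_1\in(\rho_0/2,\rho_0)$ with
$$\Delta_y\chi(\rho)=\chi''|\nabla_y\rho|^2+\chi'\Delta_y\rho\le0\qquad\text{for }\rho\ge\rho_1 .$$

Let $\Gamma$ be the Green function of $1-\Delta$. It is symmetric, and off the diagonal it is smooth with $\Delta_y\Gamma=\Gamma>0$. Let $\zeta$ be a cutoff equal to $0$ on $[0,\rho_0/2]$ and to $1$ on $[\rho_1,\infty)$. For small $\lambda_0>0$, the kernel
$$K^0=\chi(\rho)-\lambda_0\zeta(\rho)\Gamma$$
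is attractive, has no foot pairs with $\rho\le\rho_1$, and satisfies $\Delta_yK^0<0$ for $\rho\ge\rho_1$.

**Step 2: adding wells.** Put $\hat X=X/|X|$ near $D$. Choose successively small numbers $\ell\ll\min(\rho_0,1)$, then $\sigma\ll\ell$, then $\tau\ll\sigma$.

Cover $D$ by finitely many balls $B(z_j,\sigma)$ with $z_j\in D$. Let $a_j$ be a cutoff equal to $1$ on $B(z_j,\sigma)$ and supported in $B(z_j,2\sigma)$. Pick distinct points $y_j$ within distance $\sigma$ of $\exp_{z_j}(\ell\hat X(z_j))$. These choices are made before $\tau$, so we may assume that the sets $B_j=\{y\in M:|y-y_j|\le\tau\}$ are disjoint. Let $b_j$ be smooth and supported in $B_j$, with $|b_j|\le\tau$ and $b_j(y_j)=-\tau$. Set
$$K^1(x,y)=K^0(x,y)+\sum_j\big(a_j(x)b_j(y)+a_j(y)b_j(x)\big).$$

On $N_j=\operatorname{supp}a_j\times B_j$, the vector $(y-x)/\ell$ is as close as we wish to $\hat X(x)$. On the transposed sets it is close to $-\hat X(x)$. Hence all these sets lie in the band $\ell/2<\rho<2\ell$, and no $N_j$ meets a transposed set. For small $\tau$, $K^1$ is attractive.

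In the band, $|\nabla_yK^0|\ge\ell/4$. Outside $\bigcup N_j$ we have $\nabla_yK^1=\nabla_yK^0+O(\tau)$. So the foot pairs of $K^1$ are those of $K^0$, which form $U$, together with a compact set $S\subset\bigcup N_j$. This gives properties 1 and 4.

On $N_j$,
$$-\nabla_xK^1=P_x(y-x)-b_j(y)\nabla a_j(x)=P_x(y-x)+O(\tau),$$
which gives property 2.

For $x\in B(z_j,\sigma)$ and $y\in B_j$, we have $K^1=\rho^2/2+b_j(y)$. The first term differs from its value at $y_j$ by at most $2\ell\tau<\tau$. So $B_j$ is a well of $x$, which gives property 3.

**Step 3: realization by an embedding.** Regard $M$ as a subset of a large flat torus. Extend $K^1$ smoothly and symmetrically, and approximate it in $C^2$ by a real symmetric trigonometric polynomial $\tilde K$. Then
$$K^2(x,y)=\tilde K(x,y)-\tfrac12\tilde K(x,x)-\tfrac12\tilde K(y,y)$$
is $C^2$-close to $K^1$. So it is attractive and has properties 1–4, with the same wells. The vector $\nabla_y(K^2-K^1)$ is $C^1$-small and vanishes on the diagonal. Hence $\langle\nabla_yK^2,\nabla_y\rho\rangle>0$ for $0<\rho\le\ell/4$.

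Let $\beta\ge0$ be a smooth, radially nonincreasing bump on $\mathbb R^k$, supported in the open ball of radius $\ell/8$. Put $\Psi(x)=c\int_1^2(\beta*\beta)(sx)\,ds$, with $c>0$ chosen so that $D^2\Psi(0)=-\mathrm{Id}$. Then $\Psi$ is radially nonincreasing and supported in $\{|x|<\ell/4\}$. Its Fourier transform is $c\int_1^2s^{-k}\hat\beta(\xi/s)^2ds$. This is strictly positive, because $\hat\beta$ is real-analytic and $\hat\beta(0)\ne0$.

For $\lambda>0$ consider the attractive kernel
$$L(x,y)=\Psi(0)-\Psi(x-y)+\lambda K^2(x,y).$$
It has no foot pairs with $\rho\le\ell/4$, since $\langle\nabla_yL,\nabla_y\rho\rangle>0$ there. Elsewhere it equals a constant plus $\lambda K^2$. Its $y$-Hessian on the diagonal is a metric $g_\lambda=g_0+O(\lambda)$. So for small $\lambda$, the system $(g_\lambda,L)$ has properties 1–4.

All Fourier coefficients of the periodized $\Psi$ are positive, and $\tilde K$ involves finitely many modes. Fix $\lambda$ small. Then $\Psi_N(x-y)-\lambda\tilde K(x,y)$ is positive semidefinite for all sufficiently long symmetric partial Fourier sums $\Psi_N$ of $\Psi$. Having finite rank, it equals $\langle\gamma(x),\gamma(y)\rangle$ for a smooth map $\gamma:M\to\mathbb R^d$. Then
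$$\tfrac12|\gamma(x)-\gamma(y)|^2=\Psi_N(0)-\Psi_N(x-y)+\lambda K^2(x,y),$$
which tends to $L$ in $C^\infty$ as $N\to\infty$. For large $N$ this kernel is attractive, so $\gamma$ is an injective immersion. Its induced metric tends to $g_\lambda$. Openness finishes the proof. ∎

*Proof of Theorem B.* By Hopf's theorem, $M$ has a vector field $X$ without zeros. Apply Proposition 4 with $D=M$ and $\eta=1$. The result is a ratchet, with $\xi=X(z)$ in (R1). Now use (P1), (P3) and Corollary 3. ∎

## 5. The motion of the cluster: proof of Theorem D

In this section $W$ is quadratic. Assume that the foot pairs split into disjoint compact sets $S$ and $U$, where $U$ is the graph of a smooth map $y(z)$ and $y(z)$ is a nondegenerate local maximum of $K_z$. We allow $S=\emptyset$.

Let $u_z(x)=P_x(z-x)=-\nabla K_z(x)$. Let $T(z)$ be the closed geodesic ball of radius $r$ about $y(z)$, and let
$$A(z)=\{x\in M:\operatorname{dist}((z,x),S)\le\kappa\}.$$
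For small $r$ and $\kappa$, compactness gives the following, uniformly in $z$.

- The sets $A(z)$ and $T(z)$ are disjoint and at distance at least $2r$ from $z$.
- The field $u_z$ points strictly outward on $\partial T(z)$, and $\operatorname{div}u_z>0$ on $T(z)$.
- On $A(z)$ we have $|u_z|\le C_0\kappa$, with $C_0$ independent of $\kappa$.
- Outside $A(z)\cup T(z)$ we have $|u_z(x)|\ge c|x-z|$.

Constants $c$ and $C$ may depend on $M$, $r$ and $\kappa$. When $E$ is small, the point $z=z(t)$ of $M$ nearest to the mean $m$ is well defined. Put
$$\alpha=\mu_t(A(z)),\qquad\tau=\mu_t(T(z)),\qquad b=I(\mu_t)+\tau .$$

**Lemma 5.** *If $E(\mu_0)$ is small enough, then for all $t$*

$$cE\le\alpha+b\le CE,\tag{8}$$

$$\Big|\dot z-\int_{A(z)}P_z(x-z)\,d\mu_t\Big|\le(C_0\kappa+CE)\alpha+Cb.\tag{9}$$

*No characteristic enters $T(z(t))$, and none leaves $\{|x-z(t)|\le r\}$. If $\mu_0$ has density at most $\Lambda$ on $T(z(0))$, then $\tau(t)\le C\Lambda e^{-ct}$.*

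*Proof.* We have $|m-z|^2\le2E$, so $2E\le\int|x-z|^2d\mu\le4E$. Since $P_z(m-z)=0$ and $|(1-P_z)(x-z)|\le C|x-z|^2$ on $M$, it follows that $|m-z|\le CE$. Hence
$$v(x)-u_z(x)=(P_x-P_z)(m-z)$$
is $O(E|x-z|)$ pointwise and $O(E)$ in $C^1$.

Therefore $|x-z|\le C|v(x)|$ outside $A\cup T$, and the integral of $|x-z|^2$ over that region is at most $CI$. This gives the first inequality in (8). The second follows from Chebyshev's inequality and $I\le2E$.

Because $\int(m-x)\,d\mu=0$,
$$\dot m=\int(P_x-P_z)(m-x)\,d\mu .$$
On $A$ the integrand equals $P_z(x-z)+v(x)$, with $|v|\le C_0\kappa+CE$. On $T$ it is bounded. Elsewhere it is $O(|x-z|^2+E^2)$. By (8), $E^2\le CE(\alpha+b)$. This proves (9) with $\dot m$ in place of $\dot z$. The derivative of the nearest-point projection at $m$ is $P_z+O(E)$, so (9) follows. In particular $|\dot z|\le CE$.

On $\partial T(z(t))$ the outward component of $v$ is at least $c$, while the boundary moves at speed $O(E)$. So nothing enters. Also $\operatorname{div}v\ge c$ on $T$. The initial points of the characteristics in $T(z(t))$ therefore form a subset of $T(z(0))$ of volume at most $Ce^{-ct}$. This is the familiar emptying of the antipodal region; compare [MP, CLPR].

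Finally, along a characteristic, $H=\frac12|x_t-z(t)|^2$ satisfies

$$\dot H=-\langle u_z,v\rangle-\langle P_z(x-z),\dot z\rangle\le-\tfrac12|u_z(x)|^2-\langle P_z(x-z),\dot z\rangle+CE^2.\tag{10}$$

If $|x-z|\ge r$ and $x\notin A\cup T$, the right side is at most $-c$. In particular nothing leaves the ball of radius $r$. ∎

*Proof of Theorem D.* Let $\phi$ be a smooth defining function for $D$, so that $D=\{\phi\ge0\}$; if $D=S^n$, take $\phi=1$. Put $\hat X=X/|X|$. Decrease $\eta\le1/4$ so that, on a fixed collar of $\partial D$ in $D$, we have $d\phi(\hat X+e_1)\ge0$ whenever $|e_1|\le\eta$. This can be done uniformly over metrics within a factor $2$ of the round one.

Take any embedding with properties 1–4 of Proposition 4 for $\eta/2$. There is $c_0>0$ such that, for all small $\kappa$, all $z\in D$ and all $x\in A(z)$, the vector $P_z(x-z)$ has length at least $c_0$ and direction within $\eta/2$ of $\hat X(z)$. Fix such a $\kappa$ with $C_0\kappa\le c_0\eta/4$.

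**The equation for $z$.** Define $s(0)=0$ and $\dot s=\int_{A(z)}|P_z(x-z)|\,d\mu_t$. While $z\in D$ we have $c_0\alpha\le\dot s\le C\alpha$. For small $E(\mu_0)$, (9) gives
$$\dot z=\dot s\,(\hat X+e_1)+e_2,\qquad|e_1|\le\eta,\qquad|e_2|\le Cb.$$
By Lemma 5, $\tau\le C\min(E(\mu_0),e^{-ct})$. Also $\int I\,dt\le E(\mu_0)$. So $\int_0^\infty b\,dt\le CE(\mu_0)^{1/2}$, which is as small as we wish. In the collar, only $e_2$ can decrease $\phi(z)$. Hence $z(t)$ never reaches $\partial D$, and the equation holds for all time.

**Lower bound on $s$.** By property 3, (P2) and compactness of $D$, there is $d_1>0$ with the following property. For each $t$ there is a trap $B$ of volume at least $c$. It remains forward invariant, and at distance at least $c$ from $z$, as long as $z$ stays within $d_1$ of $z(t)$.

Since $|\operatorname{div}v|$ is bounded by some $L$, the density of $\mu_t$ is at least $ce^{-Lt}$. (From here on constants may depend on $\mu_0$.) So the mass in $B$ forces $E\ge ce^{-Lt}$ throughout this period.

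Let $t$ be large and suppose $s(t')-s(t)\le d_1/4$. Then $z$ stays within $d_1$ of $z(t)$ on $[t,t']$, and (8) gives
$$ce^{-Lt}(t'-t)\le\int_t^{t'}E\le C\int_t^{t'}(\dot s+b)\le C.$$
Consequently, for large $t$,

$$s(t+Ce^{Lt})\ge s(t)+d_1/4.\tag{11}$$

**Upper bound on $s$.** Consider a characteristic that is outside $T(z(t))$ at time $t$. It stays outside $T$ afterwards.

When it lies in $A$, we have $\langle P_z(x-z),\hat X+e_1\rangle\ge c_0/2$. Using $E^2\le CE(\dot s+b)$ in (10), we obtain
$$\dot H\le-\tfrac14c_0\dot s+Cb.$$
The same bound holds when $x\notin A$ and $|x-z|\ge r$, because there $\dot H\le-c$ while $\dot s\le CE$.

Now $H$ is bounded and $b$ is integrable. So there is $C_1$ such that the characteristic has entered the ball of radius $r$ about $z$, where it remains, once $s(t')\ge s(t)+C_1$. From then on,
$$\alpha(t')\le\tau(t)\le Ce^{-ct}.$$
It follows that $s(t')\le s(t)+C_1+Ce^{-ct}t'$ for all $t'\ge t$. Hence, for large $t$,

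$$s(e^{ct})\le s(t)+C.\tag{12}$$

For large $t$, each of the maps $t\mapsto e^{ct}$ and $t\mapsto t+Ce^{Lt}$ lies below $\exp\circ\exp$, and its second iterate lies above $\exp$. Iterating (11) and (12) gives $c\log^*t\le s(t)\le C\log^*t$.

Since $s\to\infty$, the bound on $\alpha(t')$ shows that $\alpha\to0$. As $E$ is monotone and $\liminf b=0$, (8) gives $E\to0$. ∎

## 6. The generic dichotomy: proof of Theorem C

We use two standard results.

- **Multijet transversality** [GG, Theorem II.4.13]. For a residual set of smooth maps, the jets at $N$ distinct points of an $n$-manifold avoid any given countable union of submanifolds of codimension greater than $Nn$. We apply this in charts to semialgebraic sets, which are finite unions of submanifolds.
- **Tougeron's theorem** [T], [BL, Chapter 13]. For each $c$ there are $r$ and an algebraic set $\Sigma$ of codimension at least $c$ in the space of $r$-jets of functions at $0\in\mathbb R^n$, such that a smooth function whose jet is not in $\Sigma$ has no critical point in some punctured neighborhood of $0$.

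**Lemma 6.** *A residual set of embeddings $\gamma$ has the following properties.*

**(G1)** *For every $m\in\mathbb R^d$, the function $|\gamma-m|^2$ has finitely many critical points.*

**(G2)** *Let $k\ge2$, let $B_1,\dots,B_k\subset M$ be disjoint, and fix masses $p_i>0$ and an energy $e$. There are only finitely many steady states $\sum p_i\delta_{x_i}$ of energy $e$ with $x_i\in B_i$.*

*Proof.* (G1) In a chart, the map $(j^r\gamma,m)\mapsto j^r|\gamma-m|^2$ is polynomial. It is a submersion where $\gamma(x)\ne m$, because the variation $\phi\,(\gamma-m)/|\gamma-m|^2$ of $\gamma$ produces the variation $2\phi$.

So the jets $j^r\gamma$ that are sent into $\Sigma$ by some $m\neq\gamma(x)$ form a semialgebraic set of codimension at least $c-d$. For $c>n+d$, a generic $\gamma$ avoids it. A point with $\gamma(x)=m$ is a nondegenerate minimum. Thus all critical points are isolated, and (G1) follows by compactness.

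(G2) Suppose there is an infinite sequence of distinct such states. We first arrange that no atom is located at the mean. If infinitely many states have an atom there, pass to a subsequence on which it has the same index, delete it, and renormalize. The means are unchanged. So the new states are steady and distinct, with common masses and a common positive energy.

Pass to a further subsequence along which each atom is either constant or takes pairwise distinct values. Let $\mathcal I\ne\emptyset$ index the atoms of the second kind. Regard the masses, the energy, and the positions in $\mathbb R^d$ of the constant atoms as parameters. There are at most $k(d+1)$ of them.

Take $J>k(d+1)$ of the states, with means $m^j$. The $J|\mathcal I|$ points $x_i^j$, $i\in\mathcal I$, are distinct. Their $1$-jets $u_i^j=\gamma(x_i^j)$, $L_i^j=D\gamma(x_i^j)$ satisfy
$$(L_i^j)^{\mathsf T}(u_i^j-m^j)=0,\qquad E^j=e,\qquad u_i^j\neq m^j,$$
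where $E^j$ is the energy of the $j$-th state.

These $J(|\mathcal I|n+1)$ polynomial equations have independent differentials. The first group is independent under variations of the $L_i^j$. The energy $E^j$ does not involve these variables or the moving atoms of the other states, and $\partial E^j/\partial u_i^j=p_i(u_i^j-m^j)\ne0$.

Eliminating the parameters leaves a semialgebraic set of multijets of codimension at least
$$J(|\mathcal I|n+1)-k(d+1)>J|\mathcal I|n .$$
A generic $\gamma$ avoids all these sets, for the countably many choices of $k$, $\mathcal I$ and charts. ∎

*Proof of Theorem C.* (a) Assume (G1) and (G2), and suppose $E(\mu_t)\to e>0$. The $\omega$-limit set $\Omega$ is compact and consists of steady states of energy $e$. By (G1), each is finitely supported.

The measures supported on at most $k$ points form a closed set. By Baire's theorem, the number of atoms is therefore bounded on some nonempty relatively open subset of $\Omega$. In that subset choose $\mu_*=\sum_{i=1}^kp_i\delta_{x_i}$ with the largest number of atoms. Since $e>0$, we have $k\ge2$.

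Choose disjoint closed balls $B_i$ around the $x_i$ that contain no other critical point of $V_{\mu_*}$. Let $\chi_i$ be a cutoff supported in $B_i$ and equal to $1$ near $x_i$. On a small closed ball $\mathcal N$ around $\mu_*$ two things hold.

First, every element of $\Omega\cap\mathcal N$ has exactly $k$ atoms, one in each set $\{\chi_i=1\}$. Second, $|\nabla V_\mu|\ge c$ on $\operatorname{supp}\nabla\chi_i$ for $\mu\in\mathcal N$. Hence

$$\Big|\frac d{dt}\int\chi_i\,d\mu_t\Big|\le CI(\mu_t)\qquad\text{while }\mu_t\in\mathcal N.\tag{13}$$

Suppose $\mu_t$ does not converge to $\mu_*$. Choose $t_j\to\infty$ with $\mu_{t_j}\to\mu_*$. For every small $r>0$ there is a first time $t_j'>t_j$ at which the solution is at distance $r$ from $\mu_*$. A limit point $\nu_r$ of $\mu_{t_j'}$ lies in $\Omega$, at distance $r$ from $\mu_*$.

By (13) and the integrability of $I$, we have $\int\chi_i\,d\nu_r=p_i$. The $\nu_r$ are thus infinitely many steady states with the same masses and energy, contradicting (G2).

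(b) By (a) we may assume $E\to0$. The hypothesis places us in the setting of Section 5 with $S=\emptyset$. The density is bounded at each finite time, so Lemma 5 applies from some time on, with $\alpha=0$. Then $|\dot z|\le C(I+\tau)$ is integrable. So $z(t)$ has a limit $z_\infty$, and $\mu_t\to\delta_{z_\infty}$. ∎

## 7. Flat space: proof of Theorem E

Let a plane curve $M$ and a smooth even potential $W$ induce a ratchet. Let $p$ be a smooth function near $M$ that vanishes on $M$ and has nonzero gradient. Extend a parameter $s$ of $M$ to be constant along the gradient lines of $p$. Then $(s,p)$ are orthogonal coordinates on the thin annuli $A_a=\{|p|\le a\}$ around $M$.

By (R2), each $z\in M$ has an arc $[s_1,s_2]$, not containing $z$, with $\partial_sK_z(s_1)<0<\partial_sK_z(s_2)$. By compactness, we can fix $a$ so small that every $z$ has such an arc for which $\partial_sW(\cdot-z)$ keeps these signs on both sides of the sector $A_{2a}\cap\{s_1\le s\le s_2\}$.

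**Lemma 7.** *There are $\varepsilon_0,e_0>0$ with the following property. Let $\nu_t$ be transported in the interior of $A_{2a}$ by a flow $\dot x=-\nabla V_t(x)$ satisfying (2). Suppose $\nu_0$ is absolutely continuous and its support contains a loop that winds once around the annulus. Then, for $\varepsilon<\varepsilon_0$, it is impossible that*
$$\nu_t\to\nu,\qquad V_t\to V:=p^2/\varepsilon+W*\nu\ \text{ in }C^2(A_{2a}),\qquad\iint|x-y|^2d\nu\,d\nu\le e_0 .$$

*Proof.* Suppose all three conditions hold. By (2), $\nu$ is supported on critical points of $V$. These satisfy $|p|\le C\varepsilon$. Also $\partial_p^2V>0$ for small $\varepsilon$.

**Step 1: $\partial_s^2V\ge0$ on $\operatorname{supp}\nu$.** A critical point with $\partial_s^2V<0$ is a nondegenerate saddle. We use the standard cone argument.

Take a small disc around the saddle, and two characteristics that stay in it after a large time $T$. Let $w_+$ and $w_-$ be the components of their difference $w$ along the unstable and stable eigenvectors. Then
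$$\frac d{dt}(w_+^2-w_-^2)\ge c|w|^2 .$$
Since $w$ is bounded, this forces $|w_+|\le|w_-|$ at time $T$. So the positions at time $T$ of all such characteristics meet each line in the unstable direction at most once, and form a null set.

By (2), almost every characteristic eventually stays inside the disc or stays outside it. Hence the open disc has $\nu$-measure zero.

**Step 2: $\nu$ is a Dirac mass if $\varepsilon_0$ and $e_0$ are small.** Otherwise there are $\varepsilon_k\to0$ and non-Dirac measures $\nu_k$, with variance tending to zero, such that $V_k=p^2/\varepsilon_k+W*\nu_k$ satisfies $\nabla V_k=0$ and $\partial_s^2V_k\ge0$ on $\operatorname{supp}\nu_k$. Along a subsequence, $\nu_k\to\delta_z$ with $z\in M$.

On a fixed small coordinate box around $z$, we have $\partial_s^2V_k\ge c$ and $\partial_p^2V_k\to\infty$, while $\partial_s\partial_pV_k$ is bounded. So $V_k$ is strictly convex there for large $k$. Therefore $\nu_k=(1-q_k)\delta_{z_k}+q_k\sigma_k$, where $z_k\to z$, $q_k>0$, and $\sigma_k$ is a probability measure outside the box.

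Since $\nabla W(0)=0$, the equation $\partial_sV_k(z_k)=0$ becomes
$$\int\langle\nabla W(z_k-y),\partial_s\rangle\,d\sigma_k(y)=0.$$
A limit point $\sigma$ of the $\sigma_k$ is supported on feet of $z$ with $K_z''\ge0$, hence on $S_z$. It satisfies $\int F(z,y)\,d\sigma(y)=0$, which contradicts (R1).

**Step 3.** Now $\nu=\delta_z$, and $\nabla V(z)=0$ forces $z\in M$. The coordinates are orthogonal, so for large $t$ no characteristic leaves the sector associated with $z$. The support of $\nu_t$ still contains a loop around the annulus, so this sector has positive mass. It therefore has positive $\nu$-mass, although it does not contain $z$. This is a contradiction. ∎

*Proof of Theorem E(b).* Let $p$ be the signed distance to $M$. For small $\varepsilon$, the annulus $A_a$ is forward invariant. The penalized energy
$$\tfrac14\iint|x-y|^2d\nu\,d\nu+\varepsilon^{-1}\int d_M^2\,d\nu$$
is nonincreasing. Take any smooth density whose support lies in $A_a$ and contains $M$, and whose penalized energy is at most $e_0/4$. Such densities exist, concentrated near a point of $M$. Lemma 7 excludes convergence. ∎

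*Proof of Theorem E(a).* The idea is to let a heavy cluster create the confining potential.

Translate the curve of Theorem A by $(10,0)$. Let $Q_0$ be a smooth even function that equals $\sqrt{1+|x|^2/2}$ on $\{|x|\le5\}$, and equals the signed distance to the translated curve near that curve. Approximate $Q_0$ in $C^2$ on a large disc by an even polynomial $Q$, and put
$$W=Q^2 .$$
Then $W\ge0$, and $D^2W\ge\frac12\mathrm{Id}$ on $\{|x|\le5\}$. Let $M$ be the component of $\{Q=0\}$ near the translated curve. By (P1), $M$ and $W$ induce a ratchet. We use Lemma 7 with $p=Q$.

For small $q>0$, let $\mu_0=(1-q)\alpha_0+q\nu_0$. Here $\alpha_0$ and $\nu_0$ are smooth probability densities, with $\operatorname{supp}\alpha_0\subset\{|x|\le q\}$ and $M\subset\operatorname{supp}\nu_0\subset\operatorname{int}A_a$. Let $\alpha_t$ and $\nu_t$ be their images under the flow. As long as $\operatorname{supp}\alpha_t\subset\{|x|\le1\}$ and $\operatorname{supp}\nu_t\subset A_a$, the following hold.

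- The potential $W*\mu_t$ is uniformly convex on the unit disc, so the diameter of $\operatorname{supp}\alpha_t$ does not increase.
- The center of mass of $\mu_t$ is conserved. Hence the mean of $\alpha_t$ is $O(q)$, and $\operatorname{supp}\alpha_t\subset\{|x|\le Cq\}$.
- On $A_a$ we have $\nabla W*\mu_t=\nabla(p^2)+O(q)$, so the velocity points inward on $\partial A_a$.

For small $q$, both support conditions therefore hold for all time.

Let $E_*=\frac12\big((1-q)^2+q^2\big)W(0)$. This is the energy of $(1-q)\delta_0+q\delta_z$ for any $z\in M$. The bounds on $W$ give
$$E(\mu_t)\ge E_*+\frac{q^2}8\iint|x-y|^2d\nu_t\,d\nu_t .$$
Choose $\alpha_0$ and $\nu_0$ so concentrated that $E(\mu_0)\le E_*+q^2e_0/8$.

Suppose $\mu_t$ converges. Its limit is steady, so by convexity $\alpha_t\to\delta_b$ for some $|b|\le Cq$. Translate by $-b$. The translated measures $\nu_t$ lie in the interior of $A_{2a}$, their supports contain a loop around it, and they converge to some $\nu$ with $\iint|x-y|^2d\nu\,d\nu\le e_0$. After rescaling time by the factor $q$, their potential converges in $C^2$ to
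$$\frac{1-q}q\,p^2+W*\nu .$$
For $q/(1-q)<\varepsilon_0$ this contradicts Lemma 7. ∎
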